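\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pd}{\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\title{The distributional curvature of the conical metric\\ from a first-order estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Nigsch's theorem that the conical metric, embedded into the diffeomorphism invariant algebra of generalized tensor fields, has scalar curvature metrically associated to $4\pi(1-\alpha)\delta$. The regularized curvature is never estimated. The proof rests on Cartan's structure equations and on the bound $C/|x|$ for the first derivatives of the regularized metric.
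\end{abstract}

\section{Introduction}\label{sec:intro}

Curvature depends nonlinearly on the metric, so distribution theory assigns a curvature tensor only to some singular metrics. Geroch and Traschen \cite{GT87} showed that it does so if the metric and its inverse are locally bounded and the first derivatives are locally square integrable. The conical metric
\begin{equation}\label{eq:cone}
\ud s^2 = \ud r^2 + \alpha^2 r^2\,\ud\phi^2 ,
\end{equation}
which describes the cross-section of a cosmic string, just misses this class: in Cartesian coordinates its derivatives grow like $1/r$. One therefore regularizes the metric and asks whether the curvature has a limit which is independent of the regularization.

Nigsch \cite[Theorem 6.1]{Nig19} proved that the limit is $4\pi(1-\alpha)\delta$ for all regularizations admitted in his geometric theory of Colombeau generalized functions. These use kernels which may change sign and need not be of convolution type, combined with transport operators which mix the components of the metric. In this article we give a simpler proof of that theorem in its full generality. From \cite{Nig19} we take only the definitions.

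The earlier proofs go back to Clarke, Vickers and Wilson \cite{CVW96}, who treated convolution kernels; see \cite{VW99} for changes of coordinates and \cite{NV19} for a later outline. The proofs in \cite{CVW96,Nig19} bound the regularized curvature by $O(\e^{-2})$ in a core of radius $O(\e)$ and by $O(\e^q/r^{q+2})$ outside it, and they find the total curvature from the Gauss--Bonnet theorem. In \cite{Nig19} the outer bound comes from Taylor expansions, moment conditions on the kernels and a term by term comparison of curvature tensors.

We avoid these steps by integrating by parts first. On a surface the curvature form is the differential of the connection form, and the latter is \emph{linear} in the first derivatives of the metric. Weak convergence of these derivatives is therefore enough, and it follows from one estimate which holds inside and outside the core alike. In a suitable frame the connection form of the cone is $(1-\alpha)\,\ud\phi$, which gives the constant.

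The ingredients have precedents. Closest is the work of Dahia and Romero \cite{DR98}, who use the divergence form of the curvature to \emph{define} the curvature of the unregularized cone, and obtain the same constant. Balasin and Nachbagauer \cite{BN93} use connection forms for rotationally symmetric regularizations. For weak continuity of curvature in terms of connection forms see \cite{CG21}, and for Dirac masses arising from singular frames see \cite{NN26}. The square root coframe used below is standard; see, e.g., \cite[Section 2.1]{LeF26}. Deriving nondegeneracy from the smallness of the negative part of the kernel follows \cite{SV09,Nig19}, and inverting the determinant by a cut-off follows \cite{Nig19}. Our contribution is to combine these ideas with the estimate of Lemma \ref{lem:main}\,(iii).

Section \ref{sec:prelim} recalls the structure equations and the definitions needed to state the theorem. Section \ref{sec:cone} contains the theorem and its proof.

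\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega = B_\mu(0)$ is an open disc in $\bR^2$, $I$ is the identity matrix and $\D$ is the total derivative. Symmetric matrices are compared as quadratic forms. Landau symbols refer to $\e\to0$, and the constant $C$ may change from line to line.

\subsection{Differential geometry}

Let $\gamma$ be a smooth Riemannian metric on an open subset of $\bR^2$. Let $\theta^1,\theta^2$ be a positively oriented orthonormal coframe and put $\theta = \theta^1+i\theta^2$. Cartan's structure equations \cite[Chapter 5]{doC94} state that there is exactly one real $1$-form $\omega$ with $\ud\theta = i\,\omega\wedge\theta$, and that the scalar curvature $R[\gamma]$, which is twice the Gaussian curvature, satisfies
\begin{equation}\label{eq:cartan}
R[\gamma]\sqrt{\det\gamma}\;\ud x^1\wedge \ud x^2 = 2\,\ud\omega .
\end{equation}
If $\ud\theta^a = c_a\,\theta^1\wedge\theta^2$, then $\omega = -c_1\theta^1-c_2\theta^2$.

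We always take $\theta^a = \sum_j S_{aj}\,\ud x^j$, where $S=\sqrt\gamma$ is the positive square root of the matrix $\gamma$, and we write $\omega[\gamma]$ for the resulting form. Then $c_a = (\pd_1 S_{a2}-\pd_2 S_{a1})/\det S$. The square root is a smooth function on positive definite matrices, so the chain rule gives
\begin{equation}\label{eq:linear}
\omega[\gamma] = B(\gamma)\,\D\gamma ,
\end{equation}
where $B$ is a fixed smooth function on positive definite matrices whose values are linear maps.

\subsection{Regularization of tensor fields}

A \emph{smoothing kernel} is an element $k\in C^\infty(\Omega,\cD(\Omega))$, written $k(x,y)$. A \emph{transport operator} is an element $A\in C^\infty(\Omega\times\Omega,\bR^{2\times2})$. For a bounded measurable field $g$ of symmetric bilinear forms, the embedding of \cite{Nig19} is
\begin{equation}\label{eq:iota}
(\iota g)(A,k)(x) = \int A(y,x)^t\, g(y)\, A(y,x)\,k(x,y)\,\ud y .
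\end{equation}

We call $(A_\e,k_\e)_{\e\in(0,1]}$ a \emph{test pair} if $(A_\e)_\e$ is an admissible net of transport operators and $(k_\e)_\e$ is a test object \cite[Definitions 3.7 and 3.23]{Nig19}. We need only the following parts of these definitions. For each compact $K\subset\Omega$ there is $c>0$ such that, for small $\e$ and uniformly for $x\in K$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $k_\e(x,y)$ and its $x$-derivatives vanish for $|y-x|\ge c\e$;
\item\label{T2} $\int|\pd_x^\beta k_\e(x,y)|\,\ud y = O(\e^{-|\beta|})$ for each multi-index $\beta$;
\item\label{T3} $\int|k_\e(x,y)|\,\ud y\to1$, and $m_\e(x) := \int k_\e(x,y)\,\ud y$ satisfies $m_\e\to1$ and $\D m_\e = O(1)$;
\item\label{T4} $A_\e$ and each of its derivatives are $O(1)$ on $B_{c\e}(x)\times B_{c\e}(x)$, and $A_\e(x,x) = I+O(\e)$.
\end{enumerate}
Here \ref{T1} is condition (i) of Definition 3.23, applied to a neighborhood of $K$, and \ref{T2} is condition (v). Property \ref{T3} consists of (vi) and of (iv) applied to the constant function $1$. Property \ref{T4} is contained in Definition 3.7.

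\subsection{Generalized metrics and metric association}

Let $F$ map pairs $(A,k)$ to $C^\infty(\Omega)$. Given a test pair, write $F_\e = F(A_\e,k_\e)$. The map $F$ is \emph{moderate} if, for each test pair, each derivative of $F_\e$ is locally uniformly $O(\e^{-N})$ for some $N$. It is \emph{negligible} if these derivatives are locally uniformly $O(\e^m)$ for all $m$. The algebra $\cG(\Omega)$ consists of moderate maps modulo negligible ones. Products and partial derivatives are taken for fixed $(A,k)$, and tensor fields are given by their components. Representatives are also subject to a locality condition; it is preserved by pointwise operations and derivatives, which are the only operations we apply to $\iota g$.

There is also a \emph{smooth} version of the theory. In it $F$ depends smoothly on $(A,k)$, and the same estimates are required of its differentials in the direction of certain nets, which satisfy \ref{T1}, \ref{T2} and the first half of \ref{T4}. Our proof covers both versions. In either one $\iota g$ is moderate: its differentials are sums of integrals like \eqref{eq:iota}, and by the Leibniz rule $\pd^\beta$ of such an integral is $O(\e^{-|\beta|})$.

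A symmetric matrix $\hat g$ over $\cG(\Omega)$ is a \emph{generalized metric} if $\det\hat g$ is invertible in $\cG(\Omega)$. Its scalar curvature $\widehat R\in\cG(\Omega)$ is then given by the classical coordinate formula, a polynomial in $\hat g^{-1}$ and the derivatives of $\hat g$ of order at most two.

\begin{definition}[{\cite[Definition 5.12]{Nig19}}]\label{def:assoc}
$\widehat R$ is \emph{metrically associated} to $u\in(C_c^\infty(\Omega))'$, written $\widehat R\approx_{\hat g}u$, if representatives of $\widehat R$ and $\hat g$ satisfy
\[
\int \psi\,R_\e\sqrt{|\det g_\e|}\,\ud x\to\langle u,\psi\rangle
\]
for all test pairs and all $\psi\in C_c^\infty(\Omega)$.
\end{definition}

Since $\bigl|\sqrt{|a|}-\sqrt{|b|}\bigr|\le\sqrt{|a-b|}$, other representatives change this integral by $O(\e^m)$ for all $m$. Their choice is therefore irrelevant.

\section{The conical metric}\label{sec:cone}

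Let $M$ be a surface and $G$ a symmetric distributional $(0,2)$-tensor field on $M$. Suppose that a chart maps $U\subseteq M$ onto $\Omega$, takes $p_0$ to $0$, and takes $G|_U$ to the metric \eqref{eq:cone}. In Cartesian coordinates this metric is
\begin{equation}\label{eq:g}
g(x) = \alpha^2 I + (1-\alpha^2)\,\frac{x\,x^t}{|x|^2}.
\end{equation}
Let $\widehat G = [\iota G]$ be the corresponding generalized tensor field.

\begin{theorem}\label{thm:main}
Let $\alpha>0$. Then $\widehat G$ is a generalized metric on $U$, and its scalar curvature satisfies
\[
\widehat R\approx_{\widehat G}4\pi(1-\alpha)\,\delta_{p_0}\qquad\text{on }U.
\]
\end{theorem}

In \cite{Nig19} the range of the parameter is written $|\alpha|<1$. This has to be read as $0<\alpha<1$, because \eqref{eq:cone} depends only on $\alpha^2$ and is degenerate for $\alpha=0$. For negative $\alpha$ the theorem applies with $|\alpha|$ in place of $\alpha$.

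We identify $U$ with $\Omega$ and $\widehat G|_U$ with $\hat g=[\iota g]$, and we put $g_\e=(\iota g)(A_\e,k_\e)$. It does not matter whether test pairs are taken on $U$ or on $M$: over a compact subset of $U$ and for small $\e$, both kinds satisfy \eqref{eq:iota} and \ref{T1}--\ref{T4} in the chart. The eigenvalues of $g$ are $1$ and $\alpha^2$. Let $\kappa$ be the smaller one.

\begin{lemma}\label{lem:main}
For each test pair and each compact $K\subset\Omega$ there are $C,\e_0>0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\frac{\kappa}{2}I\le g_\e\le CI$ on $K$ for $\e<\e_0$;
\item $g_\e(x)\to g(x)$ for each $x\in K\setminus\{0\}$;
\item $|\D g_\e(x)|\le C/|x|$ for $x\in K\setminus\{0\}$ and $\e<\e_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_\e(x,y) = A_\e(y,x)^t g(y)A_\e(y,x)$, so that $g_\e(x) = \int H_\e k_\e\,\ud y$. By \ref{T1} we need only consider $x\in K$ and $|y-x|<c\e$. There \ref{T4} gives $A_\e(y,x) = I+O(\e)$, and since $g$ is bounded,
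\begin{equation}\label{eq:H}
H_\e(x,y) = g(y)+O(\e),\qquad \pd_{x_j}H_\e(x,y) = O(1).
\end{equation}
By \ref{T3}, the nonnegative function $|k_\e(x,\cdot)|-k_\e(x,\cdot)$ has integral $o(1)$. Hence
\[
g_\e(x) = \int g(y)\,|k_\e(x,y)|\,\ud y+o(1)\qquad\text{uniformly on }K.
\]
The weight $|k_\e(x,\cdot)|$ is supported in $\overline{B_{c\e}(x)}$ and its mass tends to $1$ uniformly. So (i) follows from $\kappa I\le g\le CI$, and (ii) follows from the continuity of $g$ away from $0$.

For (iii), note that all $x,y\ne0$ satisfy
\[
\left|\frac{y}{|y|}-\frac{x}{|x|}\right|\le\left|\frac{y}{|y|}-\frac{y}{|x|}\right|+\frac{|y-x|}{|x|}\le\frac{2|y-x|}{|x|}.
\]
By \eqref{eq:g} this gives $|g(y)-g(x)|\le C|y-x|/|x|$. As $K$ is bounded, \eqref{eq:H} then yields $|H_\e(x,y)-g(x)|\le C\e/|x|$. Differentiating under the integral sign, and adding and subtracting $g(x)\,\pd_j m_\e(x)$, we get
\[
\pd_j g_\e(x) = \int(\pd_{x_j}H_\e)\,k_\e\,\ud y+\int\bigl(H_\e-g(x)\bigr)\,\pd_{x_j}k_\e\,\ud y+g(x)\,\pd_j m_\e(x).
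\]
The first and third terms are $O(1)$ by \eqref{eq:H} and \ref{T3}. The second is at most $(C\e/|x|)\cdot C\e^{-1}$ by \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Nondegeneracy.} Choose $\chi\in C^\infty(\bR)$ with $\chi(t) = 1/t$ for $t>\kappa^2/8$, and put $s = \chi(\det\iota g)$. For each test pair and each compact $K$, Lemma \ref{lem:main}\,(i) shows that $\det g_\e$ maps $K$ into $[\kappa^2/4,C^2]$ for small $\e$. Near this interval $\chi$ has bounded derivatives and $t\chi(t)-1$ vanishes identically. By the chain rule, applied in $x$ and for the smooth theory also in $(A,k)$, it follows that $s$ is moderate and $s\det\iota g-1$ is negligible. Thus $\hat g$ is a generalized metric.

Its inverse is represented by $s$ times the adjugate of $\iota g$, which equals $g_\e^{-1}$ near $K$ for small $\e$. Inserting this into the coordinate formula gives a representative of $\widehat R$ such that $R_\e = R[g_\e]$ on each compact set for small $\e$.

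\smallskip
\emph{Passage to the limit.} Fix a test pair and $\psi\in C_c^\infty(\Omega)$. Let $K\subset\Omega$ be a closed disc about $0$ whose interior $K^\circ$ contains the support of $\psi$. For small $\e$, \eqref{eq:cartan} and integration by parts give
\begin{equation}\label{eq:parts}
\int\psi\,R_\e\sqrt{\det g_\e}\,\ud x = -2\int\ud\psi\wedge\omega[g_\e].
\end{equation}
On $K\setminus\{0\}$, where $g$ is smooth and $|\D g|\le C/|x|$, we have by \eqref{eq:linear}
\[
\omega[g_\e]-\omega[g] = \bigl(B(g_\e)-B(g)\bigr)\,\D g_\e+B(g)\,\D(g_\e-g).
\]
By Lemma \ref{lem:main}, the first term tends to $0$ pointwise and is dominated by the integrable function $C/|x|$. So it tends to $0$ in $L^1(K)$.

For the second term, we claim that $\D(g_\e-g)\to0$ weakly in $L^{3/2}(K)$. This net is bounded in $L^{3/2}(K)$ by (iii), so it suffices to test against the dense subspace $C_c^\infty(K^\circ\setminus\{0\})$ of $L^3(K)$. For $f$ in this subspace,
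\[
\int f\,\pd_j(g_\e-g)\,\ud x = -\int(\pd_j f)\,(g_\e-g)\,\ud x\to0
\]
by (i), (ii) and dominated convergence. This proves the claim. Since $B(g)$ and $\ud\psi$ are bounded, \eqref{eq:parts} converges to $-2\int\ud\psi\wedge\omega[g]$.

\smallskip
\emph{The value of the limit.} We have $\ud x^1+i\,\ud x^2 = e^{i\phi}(\ud r+ir\,\ud\phi)$. The matrix $\sqrt g$ fixes the radial direction and multiplies the angular direction by $\alpha$. Hence the coframe of the cone satisfies
\[
\theta = e^{i\phi}(\ud r+i\alpha r\,\ud\phi),\qquad
\ud\theta = i(1-\alpha)e^{i\phi}\,\ud\phi\wedge\ud r = i(1-\alpha)\,\ud\phi\wedge\theta .
\]
Therefore $\omega[g] = (1-\alpha)\,\ud\phi$, and
\[
-2\int\ud\psi\wedge\omega[g] = -2(1-\alpha)\int_0^{2\pi}\!\!\int_0^\mu\pd_r\psi\,\ud r\,\ud\phi = 4\pi(1-\alpha)\,\psi(0).\qedhere
\]
\end{proof}

\begin{remark}
The passage to the limit uses only the three conclusions of Lemma \ref{lem:main}. The curvature densities therefore converge to $4\pi(1-\alpha)\delta$ for every net of smooth metrics with these properties. Since \ref{T1}--\ref{T4} contain no condition on moments of positive order, this includes convolution with any nonnegative $\rho\in\cD(\bR^2)$ of integral $1$, rescaled in the usual way.
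\end{remark}

\begin{thebibliography}{CVW96}

\bibitem[BN93]{BN93}
H.~Balasin and H.~Nachbagauer.
On the distributional nature of the energy momentum tensor of a black hole or What curves the Schwarzschild geometry?
\emph{Class. Quantum Grav.} 10 (1993), 2271--2278. arXiv:gr-qc/9305009.

\bibitem[CG21]{CG21}
G.-Q.~G.~Chen and T.~P.~Giron.
Weak continuity of curvature for connections in $L^p$.
arXiv:2108.13529 (2021).

\bibitem[CVW96]{CVW96}
C.~J.~S.~Clarke, J.~A.~Vickers and J.~P.~Wilson.
Generalised functions and distributional curvature of cosmic strings.
\emph{Class. Quantum Grav.} 13 (1996), 2485--2498. arXiv:gr-qc/9605060.

\bibitem[doC94]{doC94}
M.~P.~do Carmo.
\emph{Differential Forms and Applications}. Springer, 1994.

\bibitem[DR98]{DR98}
F.~Dahia and C.~Romero.
Conical space-times: a distribution theory approach.
arXiv:gr-qc/9801109 (1998).

\bibitem[GT87]{GT87}
R.~Geroch and J.~Traschen.
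Strings and other distributional sources in general relativity.
\emph{Phys. Rev. D} 36 (1987), 1017--1031.

\bibitem[LeF26]{LeF26}
P.~G.~LeFloch.
The positive mass theorem under integral decay and weak regularity.
arXiv:2611.41867 (2026).

\bibitem[Nig19]{Nig19}
E.~A.~Nigsch.
Spacetimes with distributional semi-Riemannian metrics and their curvature.
arXiv:1902.06470 (2019).

\bibitem[NN26]{NN26}
I.~Newell and L.~Nguyen.
Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity.
arXiv:2607.02412 (2026).

\bibitem[NV19]{NV19}
E.~A.~Nigsch and J.~A.~Vickers.
A nonlinear theory of distributional geometry.
arXiv:1910.03426 (2019).

\bibitem[SV09]{SV09}
R.~Steinbauer and J.~A.~Vickers.
On the Geroch--Traschen class of metrics.
\emph{Class. Quantum Grav.} 26 (2009), 065001. arXiv:0811.1376.

\bibitem[VW99]{VW99}
J.~A.~Vickers and J.~P.~Wilson.
Invariance of the distributional curvature of the cone under smooth diffeomorphisms.
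\emph{Class. Quantum Grav.} 16 (1999), 579--588. arXiv:gr-qc/9806068.

\end{thebibliography}

\end{document}
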